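\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\begin{document}
\title{Sharp convexity in sums of large sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subset\R^n$ have standard Gaussian measure larger than $1/2$. We prove that for every $q\geq4$, the Minkowski sum of $q$ copies of $A$ contains a convex set $K$ with $\Phi^{-1}(\gamma_n(K))\geq q\,\Phi^{-1}(\gamma_n(A))$. In this form of Talagrand's convexity theorem, both the threshold $1/2$ and the measure of $K$ are optimal. For three summands, a sharp bound holds after dilation by $5/3$, and without dilation there is a convex subset of measure at least $1/2$ as soon as $\gamma_n(A)\geq0.504$. We also show that, for integers $k\geq2$, a random vector dominated in convex order by $k$ times a standard Gaussian vector is a sum of $k+1$ standard Gaussian vectors, and that $k+1$ is optimal.
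\end{abstract}

\maketitle

\section*{Introduction}

Let $\gamma_n$ be the standard Gaussian measure on $\R^n$ and $\Phi$ the standard normal distribution function. For a Borel set $A\subset\R^n$, write
$$A_{(q)}:=\underbrace{A+\cdots+A}_{q\ \text{times}},\qquad h(A):=\Phi^{-1}(\gamma_n(A)).$$
M. Talagrand asked in \cite{Tal95} whether, for a universal $q$, the sum $A_{(q)}$ of a large set must contain a large convex set. A. Song \cite{Son26} showed that this is equivalent to a question about sums of Gaussian vectors and treated several cases. D. Hua, A. Song and S. Tudose \cite{HST26} then answered both questions. The strongest version for arbitrary sets is due to O. Mazhar \cite{Maz26} and E. Ercan \cite{Erc26}: if $\gamma_n(A)>2/3$, then $A_{(3)}$ contains a convex body of measure at least $1/2$.

The constants in that statement come from its proof: $2/3$ from a union bound, and $1/2$ from comparing a median with a mean. When no convexity is required, the exact answer is C. Borell's inequality $h(A_{(q)})\geq q\,h(A)$ \cite{Bor08}. It is natural to ask whether convexity costs anything at all.

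\begin{prob}[Sharp convexity problem]\label{P}
For which integers $q$ is the following true? For every $n\geq1$ and every Borel set $A\subset\R^n$ with $\gamma_n(A)>1/2$, there is a convex set $K$ with
$$K\subset A_{(q)}\quad\text{and}\quad h(K)\geq q\,h(A).$$
\end{prob}

Half-spaces show that one cannot ask for more. If $A=\{x_1\leq t\}$, then $A_{(q)}=\{x_1\leq qt\}$, so the bound on $h(K)$ is attained. If moreover $t<0$, then no $A_{(q)}$, and no dilate of it, has measure $1/2$. The answer is negative for $q=2$ by \cite[Proposition 2.6]{Tal95}. Our main result settles every other case but one.

\begin{thm}[Sharp convexity]\label{thm:main}
Let $q\geq4$ and let $A\subset\R^n$ be a Borel set with $\gamma_n(A)>1/2$. Then $A_{(q)}$ contains an open convex set $K$ with
$$\Phi^{-1}(\gamma_n(K))\geq q\,\Phi^{-1}(\gamma_n(A)).$$
\end{thm}

In particular, four summands produce a convex body of measure larger than $1/2$, however close $\gamma_n(A)$ is to $1/2$. If $\gamma_n(A)>2/3$, they produce one of measure larger than $0.957$. The corresponding bound in \cite{Erc26} is about $0.823$, for symmetric $A$.

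\subsection*{Three summands}
We do not solve Problem \ref{P} for $q=3$. We prove two approximations to it.

\begin{thm}[Three summands]\label{thm:three}
Let $A\subset\R^n$ be a Borel set.
\begin{enumerate}
\item If $\gamma_n(A)>1/2$, then $\frac53(A+A+A)$ contains an open convex set $K$ with $h(K)\geq5\,h(A)$.
\item If $\gamma_n(A)\geq0.504$, then $A+A+A$ contains an open convex set $K$ with $\gamma_n(K)\geq1/2$.
\end{enumerate}
\end{thm}

Half-spaces again give equality in (1). Thus, if a universal dilation is allowed, the optimal number of summands, the optimal threshold and the optimal measure are reached together. In (2), the previous threshold was $2/3$, and no threshold below $1/2$ is possible.

\subsection*{Sums of Gaussian vectors}
Let $G$ be a standard Gaussian vector. We write $X\preceq Y$ for the convex order: $\E f(X)\leq\E f(Y)$ for all convex $f$. The main theorem of \cite{HST26} states that any $X\preceq G$ is a sum of three standard Gaussian vectors, in general dependent. Conversely, a sum of $q$ standard Gaussian vectors is dominated by $qG$. We nearly close the gap between these two facts. Set
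$$c_q:=q\sqrt{1-\frac1{(q-1)^2}},\qquad\text{so that}\quad c_3=\frac{3\sqrt3}2>2.59\quad\text{and}\quad q-c_q\sim\frac1{2q}.$$

\begin{thm}[Number of Gaussians]\label{thm:gauss}
Let $q\geq3$. Every random vector $X\preceq c_qG$ in $\R^n$ is a sum of $q$ standard Gaussian vectors. In particular, for each integer $k\geq2$, every $X\preceq kG$ is a sum of $k+1$ standard Gaussian vectors, and $k+1$ is the smallest number with this property.
\end{thm}

\begin{cor}[Dilation]\label{cor:dil}
Let $q\geq3$ and let $A\subset\R^n$ be a Borel set with $\gamma_n(A)>1-1/q$. There is an open convex set $K$ with $\gamma_n(K)\geq1/2$ and $c_qK\subset A_{(q)}$.
\end{cor}

So the set of averages $\frac1qA_{(q)}$ contains a large convex set after a dilation by $1+O(q^{-2})$. By a theorem of S. Johnston \cite{Joh25}, the dilation cannot be removed for any $q$.

\subsection*{Background and context}
The argument of \cite{HST26} writes $X\preceq G$ as $G_1+\frac12(G_2+G_3)$. This leads to about $2k$ summands for $X\preceq kG$, and to a dilation by $2$ for convex combinations \cite{Erc26}. Subgaussian vectors are dominated in convex order by multiples of $G$ \cite{Van25}, so Theorem \ref{thm:gauss} applies to them.

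For arbitrary sets of measure between $1/2$ and $2/3$, the number of summands in \cite{Erc26} depends on $\gamma_n(A)$. That paper also treats symmetric star-shaped sets of measure slightly below $1/2$, which our results do not cover. The paper \cite{Maz26} includes a constructive proof, whereas our convex sets come from fixed point and compactness arguments.

Measures that can be coupled to have a constant sum are called jointly mixable. For one-dimensional Gaussians, joint mixability is a polygon inequality on the standard deviations \cite{WW16}, and the same inequality governs Borell's theorem \cite{Bor08,BH09}. Lemma \ref{lem:polygon} is a matrix version of it. The use of stochastic integrals to couple Gaussian vectors follows \cite{Eld16,Son26}. Decompositions of $\gamma_n$ by log-concave softmax weights come from \cite{HST26}.

\subsection*{Overview}
Section \ref{sec:mix} constructs couplings with constant sum, first for martingales of comparable volatility and then for certain mixtures of them. Theorem \ref{thm:gauss} is proved along the way.

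In Section \ref{sec:sets}, the union bound is replaced by Borell's inequality. As in \cite{Bor03}, we encode $A$ by the function $u(y)=\Phi^{-1}(\PP[y+\sqrt s\,G\in A])$. If $u(y_1)+\dots+u(y_q)>0$, then $y_1+\dots+y_q\in A_{(q)}$. A coupling with constant sum therefore bounds an average of $u$, whereas $\gamma_n(A)$ is an average of $\Phi(u)$. To pass from one to the other without loss, we compare $u$ with an affine function $\ell$ through the inequality
\begin{equation}\label{tangent}
\Phi(u)-\Phi(\ell)\leq\Phi(u)\,\lambda(\ell)\,(u-\ell),\qquad\lambda:=\Phi'/\Phi.
\end{equation}
The weight $\Phi(u)\lambda(\ell)$ is not log-concave, but it is a mixture of log-concave weights indexed by the points of $A$, and this is enough for Section \ref{sec:mix} to apply. The affine functions, which become the faces of $K$, are chosen by Brouwer's theorem.

\subsection{Conventions and notations}
The letter $G$ denotes a standard Gaussian vector of the appropriate dimension, $\varphi=\Phi'$, and $P_tf(y)=\E f(y+\sqrt t\,G)$. A random vector is a sum of $q$ standard Gaussian vectors if it has the law of such a sum for some coupling. Inequalities between symmetric matrices are in the sense of quadratic forms, and a scalar stands for the corresponding multiple of the identity. The convex order is preserved by sums of independent vectors.

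We recall that $1+(\log\Phi)''(t)$ is the variance of a standard normal variable conditioned to be less than $t$, and that it lies in $(0,1)$. Hence
\begin{equation}\label{mills}
-1<(\log\Phi)''<0\qquad\text{and}\qquad-1<(\log\lambda)''<0.
\end{equation}
Inequality \eqref{tangent} follows from $1-1/x\leq\log x$, applied to $x=\Phi(u)/\Phi(\ell)$, and the concavity of $\log\Phi$.

\section{When can a sum of random vectors be constant?}\label{sec:mix}

\subsection{Pinched measures and martingales}
A probability measure on $\R^n$ is \emph{$(a,b)$-pinched} if it has a density $e^{-V}$ with $V$ smooth and
$$b^{-1}\leq\Hess V\leq a^{-1}.$$
We allow $a=0$, meaning that there is no upper bound. We will use Caffarelli's theorem in the following form, for which see also \cite{CP23}.

\begin{thm}[\cite{Caf00}]\label{caf}
Let $e^{-V}$ and $e^{-W}$ be smooth probability densities on $\R^n$ with $\Hess V\leq\beta$ and $\Hess W\geq\alpha>0$. The Brenier map from the first to the second is $\sqrt{\beta/\alpha}$-Lipschitz.
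\end{thm}

By \cite[Lemma 2.4]{Son26}, if $\Psi$ is $L$-Lipschitz, then $\Psi(G)-\E\Psi(G)$ is $L$ times an average of two standard Gaussian vectors. Together with Theorem \ref{caf}, this gives, for $\Psi$ with values in $\R^n$ or in $\R$,
\begin{equation}\label{lip}
Y\text{ is $(0,b)$-pinched and $\Psi$ is $L$-Lipschitz}\ \Longrightarrow\ \Psi(Y)-\E\Psi(Y)\preceq L\sqrt b\,G.
\end{equation}

\begin{lem}[Adding noise]\label{lem:noise}
Let $Y$ be $(0,b)$-pinched and let $W=Y+\sqrt\sigma\,G$, with $G$ independent of $Y$. Then $W$ is $(\sigma,b+\sigma)$-pinched, and $w\mapsto\E[Y\mid W=w]$ is $\frac b{b+\sigma}$-Lipschitz.
\end{lem}

\begin{proof}
Let $C(w)=\Cov(Y\mid W=w)$. The Brascamp--Lieb inequality \cite{BL76} gives $0\leq C(w)\leq\frac{b\sigma}{b+\sigma}$. The derivative of the conditional mean is $C(w)/\sigma$, and the Hessian of the potential of $W$ is $1/\sigma-C(w)/\sigma^2$.
\end{proof}

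For $0<a\leq b$, let $\M(a,b)$ be the set of laws of random vectors of the form
$$m+\int_0^1\Gamma_t\,dB_t,\qquad\sqrt a\leq\Gamma_t\leq\sqrt b.$$
Here $m\in\R^n$, $B$ is a Brownian motion in $\R^n$ for some filtration, and $\Gamma$ is a progressively measurable process of symmetric matrices. By L\'evy's characterization, one may equally use rectangular matrices $\sigma_t$ with $a\leq\sigma_t\sigma_t^T\leq b$.

\begin{lem}[Martingale representation]\label{lem:rep}
If $a>0$, every $(a,b)$-pinched measure belongs to $\M(a,b)$.
\end{lem}

\begin{proof}
Let $T$ be the Brenier map from $\gamma_n$ to the measure. Its derivative is symmetric, and Theorem \ref{caf}, applied to $T$ and to its inverse, gives $\sqrt a\leq DT\leq\sqrt b$ almost everywhere. By It\^o's formula, $T(B_1)=\E T(B_1)+\int_0^1(P_{1-t}DT)(B_t)\,dB_t$.
\end{proof}

\subsection{Couplings with constant sum}
The matrices in the next lemma need not commute.

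\begin{lem}[Polygon]\label{lem:polygon}
Let $\Sigma_1,\dots,\Sigma_q$ be symmetric matrices with $a\leq\Sigma_j\leq b$, where $0<a\leq b\leq(q-1)^2a$. There are jointly Gaussian vectors $\xi_j\sim\mathcal N(0,\Sigma_j)$ with $\xi_1+\dots+\xi_q=0$.
\end{lem}

\begin{proof}
The tuples $(\Cov\xi_j)_{j\leq q}$ of centered jointly Gaussian vectors with zero sum form a closed convex cone. Suppose that $(\Sigma_j)$ lies outside it. By separation, there are symmetric matrices $H_j$ such that $\sum_j\Tr(H_j\Sigma_j)<0$ and
\begin{equation}\label{dual}
\sum_j\langle H_jy_j,y_j\rangle\geq0\quad\text{whenever}\quad\sum_jy_j=0.
\end{equation}
Write $H_j=H_j^+-H_j^-$ for the spectral decomposition into positive and negative parts, and let $N_j$ be the range of $H_j^-$. By \eqref{dual}, vectors $y_j\in N_j$ with zero sum must all vanish, so $N=N_1\oplus\dots\oplus N_q$ is a direct sum. Let $P$ be the orthogonal projection onto $N$, and let $E_jv$ be the $N_j$-component of $Pv$. Then $\sum_jE_j=P$.

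The map $E_j$ has range $N_j$ and is the identity on $N_j$. Therefore
$$\Tr(PH_jE_j)=-\Tr H_j^-,\qquad\Tr(E_j^TH_jE_j)=-\big\|(H_j^-)^{1/2}E_j\big\|_{HS}^2\leq-\Tr H_j^-.$$
Since $N_j\subset N$, we also have $\Tr(PH_jP)\leq\Tr H_j^+-\Tr H_j^-$. Apply \eqref{dual} to $y_j=(qE_j-P)G$ and take expectations:
\begin{align*}
0&\leq\sum_j\big(q^2\Tr(E_j^TH_jE_j)-2q\Tr(PH_jE_j)+\Tr(PH_jP)\big)\\
&\leq\sum_j\big(\Tr H_j^+-(q-1)^2\Tr H_j^-\big).
\end{align*}
It follows that $\sum_j\Tr(H_j\Sigma_j)\geq\sum_j(a\Tr H_j^+-b\Tr H_j^-)\geq0$, a contradiction.
\end{proof}

\begin{cor}[Constant sum]\label{cor:mix}
If $b\leq(q-1)^2a$, any $\nu_1,\dots,\nu_q\in\M(a,b)$ have a coupling $(Y_1,\dots,Y_q)$ with $\sum_jY_j=\sum_j\E Y_j$ almost surely.
\end{cor}

\begin{proof}
We may assume that the means are zero. By Prokhorov's theorem, the conclusion is stable under weak limits. Approximating each integrand in $L^2$ by adapted step processes with the same bounds, we may assume that $\nu_j$ is the law of $\sum_{i=1}^N\Delta_i^j$, where $\Delta_i^j$ has law $\mathcal N(0,\Sigma_i^j/N)$ conditionally on the preceding terms of the sequence
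$$\Sigma_1^j,\ \Delta_1^j,\ \Sigma_2^j,\ \Delta_2^j,\ \dots$$
and $a\leq\Sigma_i^j\leq b$.

We build the $q$ sequences together. At step $i$, draw the matrices $\Sigma_i^j$ independently, each from its conditional law given the earlier terms of its own sequence. Then draw $(\Delta_i^j)_{j\leq q}$ with zero sum, using Lemma \ref{lem:polygon}. The choice is made Borel by taking the admissible joint covariance of least Hilbert--Schmidt norm. Each sequence has the right law, and the total sum is zero.
\end{proof}

\subsection{Splittings and mixtures}
The following is \cite[Proposition 3.3]{HST26} in the Gaussian case.

\begin{prop}[\cite{HST26}]\label{hst}
Let $X$ take finitely many values $x_i$, with probabilities $\pi_i>0$, and suppose that $X\preceq(1-\varepsilon)G$ for some $\varepsilon\in(0,1)$. There are $U_i\in\R$ and $V_i\in\R^n$ such that the log-concave functions
$$f_i(y)=\frac{e^{U_i+\langle V_i,y\rangle}}{\sum_j\pi_je^{U_j+\langle V_j,y\rangle}}$$
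satisfy $\E f_i(G)=1$ and $\E[Gf_i(G)]=x_i$.
\end{prop}

We use it to split a measure of $\M(a,b)$ into pieces with prescribed means, losing only part of the lower bound $a$.

\begin{lem}[Splitting]\label{lem:split}
Let $\nu\in\M(a,b)$ have mean $m$, and let $0<r'<r<\sqrt a$. Let $C\preceq r'G$ take finitely many values $x_i$, with probabilities $\pi_i>0$. Then $\nu=\sum_i\pi_i\nu_i$, where $\nu_i\in\M(a-r^2,b)$ has mean $m+x_i$.
\end{lem}

\begin{proof}
Let $Y=m+\int_0^1\Gamma_t\,dB_t$ have law $\nu$. Enlarge the filtration by an independent Brownian motion $\widetilde B$. Put $S_t=(1-r^2\Gamma_t^{-2})^{1/2}$ and
$$dB'=r\Gamma^{-1}dB+S\,d\widetilde B,\qquad dB''=S\,dB-r\Gamma^{-1}d\widetilde B.$$
By L\'evy's characterization, $(B',B'')$ is a Brownian motion in $\R^{2n}$. Moreover,
$$Y=m+rB'_1+\int_0^1\Gamma_tS_t\,dB''_t.$$
Apply Proposition \ref{hst} to $C/r$. Let $\nu_i$ be the law of $Y$ under $\mathbb Q_i=f_i(B_1')\,\PP$. Since $\sum_i\pi_if_i=1$, we have $\sum_i\pi_i\nu_i=\nu$.

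Fix $i$ and put $F_t=\log P_{1-t}f_i$. By Girsanov's theorem, $\beta_t=B'_t-\int_0^t\nabla F_v(B'_v)\,dv$ and $B''$ form a Brownian motion in $\R^{2n}$ under $\mathbb Q_i$. The conditional expectation of $B'_1$ at time $t$ under $\mathbb Q_i$ is the martingale $B'_t+(1-t)\nabla F_t(B'_t)$, which starts at $x_i/r$. By It\^o's formula,
$$B'_1=\frac{x_i}r+\int_0^1\Lambda_t\,d\beta_t,\qquad\Lambda_t:=1+(1-t)\Hess F_t(B'_t).$$
Here $\Lambda_t\geq0$, because $(1-t)\Lambda_t$ is the conditional covariance of $B_1'$. Also $\Lambda_t\leq1$, because $F_t$ is concave by Pr\'ekopa's theorem. Hence, under $\mathbb Q_i$, the vector $Y-m-x_i$ is a stochastic integral with covariance rate $r^2\Lambda_t^2+\Gamma_t^2-r^2$, which lies between $a-r^2$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
The laws of sums of $q$ standard Gaussian vectors form a weakly closed set. Replacing $X$ by $(1-\varepsilon)$ times its conditional expectation on a finite partition, we may assume that $X$ takes finitely many values $x_i$ and that $X/q\preceq r'G$, with $r'<r:=c_q/q$.

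Apply Lemma \ref{lem:split} to $\gamma_n\in\M(1,1)$ and $C=X/q$. The resulting measure $\nu_i$ belongs to $\M((q-1)^{-2},1)$ and has mean $x_i/q$. On the event $\{X=x_i\}$, use Corollary \ref{cor:mix} to draw $q$ vectors of law $\nu_i$ with sum $x_i$. Unconditionally, each of them has law $\gamma_n$.

For $k\geq2$ we have $c_{k+1}\geq k$, since $(k+1)^3(k-1)\geq k^4$. To see that $k+1$ is optimal, take $n=1$ and
$$X=k\sqrt{2/\pi}\,\operatorname{sign}G=k\,\E[G\mid\operatorname{sign}G]\preceq kG.$$
Suppose that $X=G_1+\dots+G_p$ with $p\leq k$. Then $k\sqrt{2/\pi}=\sum_j\E[G_j\operatorname{sign}X]\leq p\sqrt{2/\pi}$. Equality must hold, so every $G_j$ has the sign of $X$. Then $|G_j|\leq|X|$ is bounded, which is impossible.
\end{proof}

The next lemma treats mixtures whose components have different means. The displacement of each copy is cancelled by the other $q-1$ copies.

\begin{lem}[Mixtures]\label{lem:mixture}
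Let $Y,W$ be random vectors in $\R^n$, with $Y$ integrable. Suppose that the conditional laws of $Y$ given $W$ belong to $\M(a,b)$, that $\E[Y\mid W]-\E Y\preceq\zeta G$, and that
\begin{equation}\label{budget}
\frac{\zeta^2}{q-1}+\frac b{(q-1)^2}<a.
\end{equation}
Then there are $Y_1,\dots,Y_q$, each with the law of $Y$, such that $\sum_jY_j=q\,\E Y$ almost surely.
\end{lem}

\begin{proof}
Let $z(w)=\E[Y\mid W=w]$, and let $\rho_w$ be the conditional law of $Y-z(w)$. Partition the range of $W$ into finitely many Borel pieces. On each piece, replace $z$ by its average and $\rho_w$ by one of its values there. This preserves $\E Y$ and the hypotheses. Since $w\mapsto(z(w),\rho_w)$ is a Borel map into a separable metric space, the laws obtained in this way approximate that of $Y$ weakly. We may therefore assume that $W$ takes finitely many values.

Let $W_1,\dots,W_q$ be independent copies of $W$, and set
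$$C_j:=-\frac1{q-1}\sum_{i\neq j}\big(z(W_i)-\E Y\big).$$
Then $C_j$ is independent of $W_j$, and $C_j\preceq\zeta(q-1)^{-1/2}G$. Choose $r$ with $\zeta^2/(q-1)<r^2<a-b/(q-1)^2$. By Lemma \ref{lem:split}, the law of $Y$ given $W=w$ can be written as $\sum_c\PP[C_1=c]\,\nu_{w,c}$, where $\nu_{w,c}\in\M(a-r^2,b)$ has mean $z(w)+c$.

Conditionally on $(W_1,\dots,W_q)$, couple the measures $\nu_{W_j,C_j}$ by Corollary \ref{cor:mix}. The sum equals $\sum_j(z(W_j)+C_j)=q\,\E Y$. Each $Y_j$ has the law of $Y$, because $C_j$ is independent of $W_j$.
\end{proof}

\section{How much convexity does a sum of large sets contain?}\label{sec:sets}

If $\gamma_n(A)=1$, then $A+A=\R^n$ and there is nothing to prove. Throughout this section, $A$ is a Borel set with $0<\gamma_n(A)<1$.

\subsection{Two reductions}
We need three classical inequalities; see \cite{Lat03} for the first two.
\begin{itemize}
\item Gaussian isoperimetry: $h(K+B(0,\delta))\geq h(K)+\delta$.
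\item Ehrhard's inequality \cite{Ehr83}: $h(\theta K+(1-\theta)K')\geq\theta h(K)+(1-\theta)h(K')$ for convex sets $K,K'$ of positive measure and $\theta\in(0,1)$.
\item Borell's inequality \cite{Bor08}: $h(A_1+A_2)\geq h(A_1)+h(A_2)$ for compact sets of positive measure.
\end{itemize}
The Lipschitz bound in the next lemma is also well known \cite{BL96}.

\begin{lem}[From sets to functions]\label{lem:u}
For $s>0$, the function $u:=\Phi^{-1}(P_s\mathbf 1_A)$ is $s^{-1/2}$-Lipschitz, and
$$u(y_1)+\dots+u(y_q)\leq0\quad\text{whenever}\quad y_1+\dots+y_q\notin A_{(q)}.$$
\end{lem}

\begin{proof}
For a unit vector $v$, the derivative $\partial_vP_s\mathbf 1_A(y)$ equals $s^{-1/2}\E[\langle G,v\rangle\mathbf 1_A(y+\sqrt s\,G)]$. Among sets of given Gaussian measure, a half-space maximizes this expectation. So the derivative is at most $s^{-1/2}\varphi(u(y))$, which gives the Lipschitz bound.

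Suppose that $\sum_ju(y_j)>0$. Since $u(y_j)=h((A-y_j)/\sqrt s)$, there are compact sets $A_j\subset(A-y_j)/\sqrt s$ with $\sum_jh(A_j)>0$. Borell's inequality gives $h(A_1+\dots+A_{q-1})>-h(-A_q)$. The measures of $A_1+\dots+A_{q-1}$ and $-A_q$ thus add up to more than $1$, and these sets meet. Hence $0\in A_1+\dots+A_q$, and $\sum_jy_j\in A_{(q)}$.
\end{proof}

\begin{lem}[Finitely many points suffice]\label{lem:finite}
Let $S\subset\R^n$ and $\theta>0$. Suppose that for every finite set $F\subset\R^n\setminus S$ there is a closed convex set of measure at least $\theta$ whose interior misses $F$. Then $S$ contains an open convex set of measure at least $\theta$.
\end{lem}

\begin{proof}
Assume $S\neq\R^n$, and let $(t_i)$ be a dense sequence in $\R^n\setminus S$. By separation, for each $N$ there are unit vectors $v_{i,N}$ such that $\bigcap_{i\leq N}\{y:\langle v_{i,N},t_i-y\rangle\geq0\}$ has measure at least $\theta$. Along a diagonal subsequence, $v_{i,N}\to v_i$ for every $i$. Every finite intersection of the half-spaces $\{y:\langle v_i,t_i-y\rangle\geq0\}$ then has measure at least $\theta$, and so does their full intersection. Its interior has the same measure. This interior contains no $t_i$, so it lies in $S$.
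\end{proof}

\subsection{Comparison with one affine function}
Fix $q\geq3$, and set
$$k:=\begin{cases}q&\text{if }q\geq4,\\5&\text{if }q=3,\end{cases}\qquad\tau:=\frac19,\qquad s:=\frac89,\qquad\tau_1:=\frac1{k^2},\qquad\tau_2:=\tau-\tau_1.$$
Let $u$ be the function of Lemma \ref{lem:u} for this value of $s$. We will condition on an event whose probability is controlled by the following estimate.

\begin{lem}[Mass bound]\label{lem:mass}
Let $U$ be a real random variable with $U-\E U\preceq G/\sqrt8$ and $\E[U\Phi(U)]>0$. Then $\E\Phi(U)>3/7$.
\end{lem}

\begin{proof}
Put $\alpha=\E\Phi(U)$, $m=\E U$ and $\delta=\log(1/\alpha)$. Since $\Var U\leq1/8$ and $|\Phi''|\leq\varphi(1)<0.25$, Taylor's formula gives
\begin{equation}\label{taylor}
\alpha>\Phi(m)-0.016.
\end{equation}
We may thus assume that $m<0$.

We first show that $\alpha>1/8$. Let $\E'$ denote expectation with respect to the density $\Phi(U)/\alpha\leq e^\delta$. Then $\E'U>0$, so for $\theta>0$,
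$$e^{\theta|m|}\leq\E'e^{\theta(U-m)}\leq e^{\delta+\theta^2/16}.$$
The choice $\theta=8|m|$ yields $m^2\leq\delta/4$. By \eqref{mills}, $\log\Phi(t)\geq-\log2+\lambda(0)t-t^2/2$, and $\lambda(0)<0.8$. By Jensen's inequality,
$$\delta\leq-\E\log\Phi(U)\leq\log2+0.8|m|+\frac{m^2}2+\frac1{16}\leq0.76+0.4\sqrt\delta+\frac\delta8.$$
This forces $\delta<2$, and so $\alpha>1/8$.

Next, $\Phi$ is $\varphi(0)$-Lipschitz, so
$$0<\E[U\Phi(U)]=m\alpha+\Cov(U,\Phi(U))\leq m\alpha+\varphi(0)/8.$$
Hence $\Phi(m)\geq\frac12-\varphi(0)|m|>\frac12-\frac1{16\pi\alpha}$. With \eqref{taylor}, this gives $\alpha+0.02/\alpha>0.484$. The left side is a convex function of $\alpha$, and is less than $0.476$ at both $1/8$ and $3/7$. Therefore $\alpha>3/7$.
\end{proof}

The following lemma is the core of the proof. It loses nothing, which is why the final bound is sharp.

\begin{lem}[Affine comparison]\label{lem:cell}
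Let $\nu$ be $(\tau_2,\tau)$-pinched. Let $x,v\in\R^n$ satisfy $qx\notin A_{(q)}$ and $\|v\|\leq1$, and put $\ell(y)=\langle v,x-y\rangle/\sqrt s$. Let $\mu$ be the probability measure proportional to $\Phi(u)\lambda(\ell)\,\nu$, and let $\bar y$ be its mean. If
\begin{equation}\label{aligned}
\langle v,x-\bar y\rangle=\|x-\bar y\|,
\end{equation}
then $\int\Phi(u)\,d\nu\leq\int\Phi(\ell)\,d\nu$.
\end{lem}

\begin{proof}
Suppose that the conclusion fails. Integrating \eqref{tangent} against $\nu$ and using \eqref{aligned}, we get
\begin{equation}\label{bad}
\int u\,d\mu>\int\ell\,d\mu=\frac{\|x-\bar y\|}{\sqrt s}\geq0.
\end{equation}
We will show that $q$ copies of $\mu$ can be coupled to have a constant sum, and that this contradicts \eqref{bad}.

\emph{The measure $\mu$ as a mixture.} Let $Y$ have law proportional to $\lambda(\ell)\,\nu$. By \eqref{mills}, the Hessian of its potential lies between $1/\tau$ and $1/\tau_2+1/s$. Let $W=Y+\sqrt s\,G$, with $G$ independent of $Y$. Since $\PP[W\in A\mid Y]=\Phi(u(Y))$, the measure $\mu$ is the law of $Y$ conditioned on $\{W\in A\}$. This conditioning does not change the law of $Y$ given $W=w$, which is $(a,b)$-pinched with
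$$\frac1a=\frac1{\tau_2}+\frac2s,\qquad\frac1b=\frac1\tau+\frac1s=\frac{81}8.$$
By Lemma \ref{lem:rep}, these conditional laws belong to $\M(a,b)$.

\emph{The probability of the conditioning.} Let $U=u(Y)$ and $\alpha=\PP[W\in A]=\E\Phi(U)\in(0,1)$. By Lemma \ref{lem:u} and \eqref{lip}, $U-\E U\preceq\sqrt{\tau/s}\,G=G/\sqrt8$. By \eqref{bad}, $\E[U\Phi(U)]>0$. Lemma \ref{lem:mass} gives $\alpha>3/7$.

\emph{The conditional means.} Let $Z=\E[Y\mid W]-\E Y$. Since $\tau+s=1$, Lemma \ref{lem:noise} shows that $W$ is $(s,1)$-pinched and that $Z$ is a $\tau$-Lipschitz function of $W$. So $Z\preceq\tau G$ by \eqref{lip}. Let $Z'$ and $Z''$ be independent, with the laws of $Z$ given $\{W\in A\}$ and given $\{W\notin A\}$. Since $\alpha\E Z'+(1-\alpha)\E Z''=0$, for every convex $f$ we have
\begin{align*}
\E f\big(\alpha(Z'-\E Z')\big)&\leq\E f\big(\alpha Z'+(1-\alpha)Z''\big)\\
&\leq\alpha\E f(Z')+(1-\alpha)\E f(Z'')=\E f(Z).
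\end{align*}
Thus $Z'-\E Z'\preceq(\tau/\alpha)G\preceq\zeta G$, with $\zeta=7/27$.

\emph{The coupling.} We check \eqref{budget}. If $q\geq4$, then $\tau_2\geq7/144$, and
$$\frac{\zeta^2}{q-1}+\frac b{(q-1)^2}\leq\frac{49}{2187}+\frac8{729}<0.034<\frac{28}{639}\leq a.$$
If $q=3$, then $\tau_2=16/225$, and
$$\frac{\zeta^2}2+\frac b4=\frac{49}{1458}+\frac2{81}<0.059<\frac{16}{261}=a.$$
Apply Lemma \ref{lem:mixture} to the pair $(Y,W)$ conditioned on $\{W\in A\}$. It gives $Y_1,\dots,Y_q$ of law $\mu$ with sum $q\bar y$. The points $Y_j+x-\bar y$ add up to $qx\notin A_{(q)}$. By Lemma \ref{lem:u},
$$\sum_ju(Y_j)\leq\sum_ju(Y_j+x-\bar y)+\frac{q\|x-\bar y\|}{\sqrt s}\leq\frac{q\|x-\bar y\|}{\sqrt s}.$$
Taking expectations contradicts \eqref{bad}.
\end{proof}

\subsection{Construction of the convex set}
We now decompose the Gaussian measure into cells, one for each point to be avoided, so that \eqref{aligned} holds in all cells at once.

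\begin{prop}[Polyhedral comparison]\label{prop:poly}
Let $x_1,\dots,x_N\in\R^n$ satisfy $qx_i\notin A_{(q)}$. There are vectors $w_i$ with $\|w_i\|\leq(1-\tau_1)^{-1/2}$ such that
$$\gamma_n(A)\leq\E\,\Phi\Big(\min_{i\leq N}\langle w_i,x_i-G/k\rangle\Big).$$
\end{prop}

\begin{proof}
Fix $\beta>0$, and let $D$ be the closed unit ball of $\R^n$. Given $\mathbf v=(v_1,\dots,v_N)\in D^N$, define
$$\ell_i(y)=\frac{\langle v_i,x_i-y\rangle}{\sqrt s},\qquad w_i=\frac{v_i}{\sqrt{s+\tau_2\|v_i\|^2}},\qquad g_i(y)=\langle w_i,x_i-y\rangle.$$
Then $\|w_i\|\leq(s+\tau_2)^{-1/2}=(1-\tau_1)^{-1/2}$, and $P_{\tau_2}\Phi(\ell_i)=\Phi(g_i)$. The functions
$$f_i:=\frac{e^{-\beta g_i}}{\sum_je^{-\beta g_j}}$$
are smooth, positive and log-concave, and they add up to $1$.

Let $Y'=G/k$ and $\pi_i=\E f_i(Y')$. Let $\nu_i$ be obtained by multiplying the law of $Y'$ by $f_i/\pi_i$ and then convolving with $\mathcal N(0,\tau_2)$. By Lemma \ref{lem:noise}, $\nu_i$ is $(\tau_2,\tau)$-pinched. Moreover, $\sum_i\pi_i\nu_i=\mathcal N(0,\tau)$.

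Let $\bar y_i(\mathbf v)$ be the mean of the probability measure proportional to $\Phi(u)\lambda(\ell_i)\,\nu_i$. Since $0<\lambda(t)\leq1+|t|$, it depends continuously on $\mathbf v$ by dominated convergence. Let $\Pi$ be the nearest point projection onto $D$. By Brouwer's theorem, there is $\mathbf v\in D^N$ such that
$$v_i=\Pi\big(v_i+x_i-\bar y_i(\mathbf v)\big)\qquad\text{for all }i.$$
This means that $\langle v-v_i,x_i-\bar y_i\rangle\leq0$ for all $v\in D$, that is, $\langle v_i,x_i-\bar y_i\rangle=\|x_i-\bar y_i\|$. Lemma \ref{lem:cell} therefore applies to every $\nu_i$. Since $\tau+s=1$,
$$\gamma_n(A)=\sum_i\pi_i\int\Phi(u)\,d\nu_i\leq\sum_i\pi_i\int\Phi(\ell_i)\,d\nu_i=\E\sum_if_i(Y')\,\Phi(g_i(Y')).$$
Put $g=\min_ig_i$. Then $f_i\cdot(g_i-g)\leq(g_i-g)e^{-\beta(g_i-g)}\leq1/\beta$, so the last expression is at most $\E\Phi(g(Y'))+N/\beta$. To conclude, let $\beta\to\infty$ along a sequence for which the vectors $w_i$ converge.
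\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Theorem \ref{thm:three}(1)]
Let $h(A)>0$ and $S=\frac kqA_{(q)}$. Both statements say that $S$ contains an open convex set $K$ with $h(K)\geq k\,h(A)$. By Lemma \ref{lem:finite}, it is enough to fix $t_1,\dots,t_N\notin S$ and find a closed convex set $K$, with $h(K)\geq k\,h(A)$, whose interior contains no $t_i$.

Apply Proposition \ref{prop:poly} to $x_i=t_i/k$. The concave function
$$\psi(y):=\frac1k\min_{i\leq N}\langle w_i,t_i-y\rangle$$
is $(k^2-1)^{-1/2}$-Lipschitz, and $\E\Phi(\psi(G))\geq\gamma_n(A)>1/2$. In particular $\psi$ is positive somewhere, so no $w_i$ vanishes. The interior of $K:=\{\psi\geq0\}$ therefore contains no $t_i$.

The function $H(t):=h(\{\psi\geq t\})$ is finite near $0$, and it is concave by Ehrhard's inequality. So there is $\kappa$ such that $H(t)\leq h(K)-\kappa t$ for all $t$. By isoperimetry and the Lipschitz bound, $H(-t)\geq h(K)+t\sqrt{k^2-1}$ for $t>0$. Hence $\kappa\geq\sqrt{k^2-1}$. If $\xi$ is a standard normal variable independent of $G$, then
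$$\gamma_n(A)\leq\PP[\psi(G)\geq\xi]=\E\Phi(H(\xi))\leq\E\Phi(h(K)-\kappa\xi)=\Phi\Big(\frac{h(K)}{\sqrt{1+\kappa^2}}\Big).$$
Since $h(A)>0$, we conclude that $h(K)\geq\sqrt{1+\kappa^2}\,h(A)\geq k\,h(A)$.
\end{proof}

\subsection{Convex sets of measure one half}
The two remaining statements follow from Theorem \ref{thm:gauss} and a known duality argument. It originates in Talagrand's Hahn--Banach proof presented in \cite{HST26}, and it appears in essentially the form below in \cite{Maz26,Erc26}.

\begin{lem}[Extraction]\label{lem:extract}
Let $S\subset\R^n$. Suppose that every finitely supported $X\preceq G$ lies in $S$ with positive probability. Then $S$ contains an open convex set of measure at least $1/2$.
\end{lem}

\begin{proof}
Fix $t_1,\dots,t_N\notin S$. The vectors $(f(t_i)-\E f(G))_{i\leq N}$, with $f$ convex and Lipschitz, form a convex cone. If this cone missed $(0,\infty)^N$, separation would give a probability vector $\pi$ with $\sum_i\pi_if(t_i)\leq\E f(G)$ for all such $f$. By monotone approximation this would hold for all convex $f$, contrary to the hypothesis.

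So some $f$ satisfies $f(t_i)>\E f(G)$ for all $i$. The median of a convex function of $G$ is at most its mean \cite{Kwa94}. The closed convex set $\{f\leq\E f(G)\}$ thus has measure at least $1/2$, and Lemma \ref{lem:finite} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dil}]
Let $X\preceq G$ be finitely supported. By Theorem \ref{thm:gauss}, $c_qX=G_1+\dots+G_q$. By the union bound, all the $G_j$ lie in $A$ with positive probability. Apply Lemma \ref{lem:extract} to $S=c_q^{-1}A_{(q)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}(2)]
By Lemma \ref{lem:extract}, it suffices to assume that some finitely supported $X\preceq G$ avoids $A_{(3)}$, and to deduce that $\gamma_n(A)<0.504$. By Theorem \ref{thm:gauss}, $X=(G_1+G_2+G_3)/c_3$.

This time, use Lemma \ref{lem:u} with $s=1-c_3^{-2}=23/27$, and put $U=u(G/c_3)$. Then $\E\Phi(U)=\gamma_n(A)$. Since $\sum_ju(G_j/c_3)\leq0$ almost surely, $\E U\leq0$. By \eqref{lip}, $V:=U-\E U\preceq LG$, with $L^2=4/23$.

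For all real $t$ we have $\Phi(t)\leq\frac12+\varphi(0)(t+t_-^3/6)$, where $t_-=\max(-t,0)$. Since $t\mapsto t_-^3$ is convex and $\E G_-^3=\sqrt{2/\pi}$,
$$\gamma_n(A)\leq\E\Phi(V)\leq\frac12+\frac{\varphi(0)}6L^3\sqrt{\frac2\pi}=\frac12+\frac{L^3}{6\pi}<0.504.$$
\end{proof}

\subsection{Further discussions}

\subsubsection{The remaining case}
Problem \ref{P} is open for $q=3$. Our proof would need $k=3$ in Lemma \ref{lem:cell}, and the only step that does not adapt is \eqref{budget}. Tuning the parameters does not help. Even with $\alpha=1/2$, that condition would imply $2\tau^2+\tau(1-\tau)/4<\tau-1/9$, which fails for every $\tau\in(0,1)$. A solution along these lines needs a more efficient way to couple three copies of $\mu$.

\subsubsection{The exact constant for Gaussian sums}
Theorem \ref{thm:gauss} and the example in its proof show that the best constant that can replace $c_q$ lies in $[c_q,q)$. We do not know its value, or whether its distance to $q$ is of order $1/q$.

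\end{document}
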